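# The inverse spectral problem for all complex Jacobi matrices, and the range of the spectral map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Young proved that proper complex Jacobi matrices correspond bijectively to the pairs $(\nu,\psi)$ whose matrix measure is "completely determinate". We remove the properness assumption, describe the range intrinsically, and show that the bijection is a homeomorphism. We then determine exactly which measures $\nu$ occur. In particular, $\nu$ comes from some proper matrix if and only if it is Hamburger determinate. Finally, we decide which of the pairs $d\nu\propto e^{-s^\gamma}ds$, $\psi=e^{i\kappa s^\beta}$ occur. For $\frac12\le\beta=\gamma<1$ there is a sharp transition at $|\kappa|=\tan(\pi\gamma/2)$.

## 1. Introduction

### Setting

Let $\ell^2=\ell^2(\mathbb N_0)$, let $\ell^2_c$ be the space of finitely supported sequences, and let $C$ be complex conjugation. Inner products are linear in the second argument. A *Jacobi matrix* acts by
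$$(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad a_n>0,\quad b_n\in\mathbb C,\quad a_{-1}=0 .$$
Let $J_{\min}$ be the closure of $J|_{\ell^2_c}$, and let $J_{\max}=CJ_{\min}^*C$ be the maximal operator. The matrix is *proper* if $J_{\min}=J_{\max}$.

A *Jacobi operator*, or a *realization* of $J$, is an operator $T\supset J_{\min}$ with $T^*=CTC$. Such an operator is closed and contained in $J_{\max}$. A proper matrix has exactly one realization. For real $J$, every self-adjoint extension is a realization.

A *pair* $(\nu,\psi)$ consists of

- a probability measure $\nu$ on $[0,\infty)$ with infinite support and finite moments, and
- a *phase* $\psi\in L^\infty(\nu)$ with $|\psi|\le1$ and $\psi(0)=0$.

The pair is the *spectral data* of $T$ if, for all bounded Borel $f$,
$$\langle\delta_0,f(|T|)\delta_0\rangle=\int f\,d\nu,\qquad \langle\delta_0,Tf(|T|)\delta_0\rangle=\int sf(s)\psi(s)\,d\nu(s).\tag{1.1}$$
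Let $\nu_e$ be the even measure on $\mathbb R$ whose image under $x\mapsto|x|$ is $\nu$, and let $\psi_o$ be the odd extension of $\psi$. Put
$$d\mu=\begin{pmatrix}1&\psi_o\\ \overline{\psi_o}&1\end{pmatrix}d\nu_e,\qquad m_{2k}=\int s^{2k}d\nu,\qquad m_{2k+1}=\int s^{2k+1}\psi\,d\nu .$$
A scalar or matrix measure is *determinate* if no other positive measure on $\mathbb R$ has the same moments.

### Previous results

Pushnitski and Štampach [PS1] proved that (1.1) is a bijection between bounded Jacobi matrices and compactly supported pairs. In [PS2] they constructed a functional model for the bounded antilinear operator $JC$. Earlier, Huhtanen and Perämäki [HP] had represented complex Jacobi parameters, non-uniquely, by measures in the plane. Properness and closed extensions were studied in [Be, BC] through formal orthogonal polynomials.

The strongest inverse theorem I know of is due to Eichinger, Lukić and Young [ELY, Theorem 1.4]. It says that (1.1) is a bijection between **proper** matrices and pairs for which $\mu$ is *completely determinate*. This means that the block Jacobi matrix built from $\mu$ has deficiency indices $(0,0)$, and by Krein's theorem it implies that $\mu$ is determinate. They also prove a continuity statement for the direct map, but none for its inverse.

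This theorem excludes improper matrices. It also describes the range through the reconstructed operator, and does not say which measures or phases actually occur.

### New results

Let $F_e,F_o$ denote the even and odd parts of a Borel function $F:\mathbb R\to\mathbb C$. For $s\ge0$ put
$$[F,G](s)=\big(\overline{F_e}G_e+\overline{F_o}G_o+\psi\,\overline{F_e}G_o+\overline\psi\,\overline{F_o}G_e\big)(s).$$
Let $\mathcal H=\mathcal H(\nu,\psi)$ be the space of all $F$ with $\|F\|^2=\int[F,F]\,d\nu<\infty$, modulo null elements. Define $\mathcal H_1$ in the same way, with $(1+s^2)\nu$ in place of $\nu$. Let $\mathcal P$ be the space of complex polynomials.

**Theorem 1.** Formula (1.1) defines a bijection from the set of **all** Jacobi operators onto the set of pairs for which $\mathcal P$ is dense in $\mathcal H$. The realizations of an improper matrix are parametrized by the Riemann sphere, and for each of them $|T|$ has discrete spectrum.

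The bijection is a homeomorphism, in the sense that the following are equivalent:

- (α) the matrix entries of $T_k$ converge to those of $T$, and $(1+T_k^*T_k)^{-1}\to(1+T^*T)^{-1}$ strongly;
- (β) $\int f\,d\nu_k\to\int f\,d\nu$ and $\int sf\psi_k\,d\nu_k\to\int sf\psi\,d\nu$ for every continuous $f$ of polynomial growth.

If the matrix of $T$ is proper, convergence of the entries alone implies (α).

**Theorem 2.** For a pair $(\nu,\psi)$ the following are equivalent:

- (a) it is the spectral data of a proper Jacobi matrix;
- (b) $\mathcal P$ is dense in $\mathcal H_1$;
- (c) $\mu$ is determinate;
- (d) no other pair has the same moments $(m_n)$;
- (e) $\lambda(\nu,\psi):=\inf\{\|P\|^2: P\in\mathcal P,\ |P(i)|^2+|P(-i)|^2=2\}=0$.

Now fix $\nu$ and let $\Psi$ be the set of all phases. Let $\Psi_{\rm op}(\nu)$ be the set of $\psi$ for which $(\nu,\psi)$ is the spectral data of a Jacobi operator. Let $\Psi_{\rm pr}(\nu)$ be the subset coming from proper matrices.

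**Theorem 3.**

1. $\Psi_{\rm pr}(\nu)\ne\emptyset$ if and only if $\nu$ is determinate. Likewise, $\Psi_{\rm op}(\nu)\neq\emptyset$ if and only if $\mathcal P$ is dense in $L^2(\nu)$.
2. $\Psi_{\rm pr}(\nu)=\Psi$ if and only if $\nu_e$ is determinate. Likewise, $\Psi_{\rm op}(\nu)=\Psi$ if and only if $\mathcal P$ is dense in $L^2(\nu_e)$. Either set equals $\Psi$ as soon as it contains one phase with $\|\psi\|_\infty<1$.
3. If $\nu$ is determinate and its support has a finite accumulation point, then $\Psi_{\rm pr}(\nu)$ is a dense $G_\delta$ in $\Psi$ for the $L^1(\nu)$ metric.
4. Let $a_j(\sigma)$ be the classical off-diagonal recurrence coefficients of a measure $\sigma$. Every Jacobi operator with measure $\nu$ satisfies
$$\prod_{j<n}a_j(\nu)\le\prod_{j<n}a_j\le\prod_{j<n}a_j(\nu_e),\qquad n\ge1 .$$

For example, a discrete Schrödinger operator with an arbitrary complex potential has determinate $\nu$. The log-normal distribution occurs for no Jacobi operator, whatever the phase.

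When $\nu$ is determinate but $\nu_e$ is not, the next theorem shows that no criterion involving only $\nu$ and $|\psi|$ is possible.

**Theorem 4.** Let $\gamma,\beta>0$ and $\kappa\in\mathbb R$. Let $d\nu\propto e^{-s^\gamma}ds$ and $\psi(s)=e^{i\kappa s^\beta}$ for $s>0$, and put
$$L=\lim_{s\to\infty}|\kappa|s^{\beta-\gamma}\in[0,\infty].$$
Then $(\nu,\psi)$ is the spectral data of a Jacobi operator if and only if
$$\gamma\ge1,\qquad\text{or}\qquad \tfrac12\le\gamma<1\ \text{ and }\ L<\tan\frac{\pi\gamma}2 .$$
In these cases the matrix is proper.

Theorems 1 and 2 follow the pattern of the classical moment problem and use an unbounded version of the model of [PS2]. It was remarked in [ELY] that a conjugation symmetry would upgrade determinacy to complete determinacy. It is also known that determinacy of $\nu_e$ implies that of $\mu$ [B, Corollary 3.7]. The main new points are the necessity in Theorem 3(1), which rests on the polynomial inequality in Lemma 5, and Theorem 4.

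We use two known facts about a positive measure $\sigma$ on $\mathbb R$ with infinite support and finite moments.

**(R)** (Hamburger, M. Riesz; see [A, Chapter 2].) The following are equivalent: $\sigma$ is determinate; $\mathcal P$ is dense in $L^2((1+x^2)\sigma)$; and $\inf\{\int|Q|^2d\sigma:Q\in\mathcal P,\ |Q(i)|=1\}=0$.

**(Y)** If $\sigma$ is determinate and its support has a finite accumulation point, then $\sigma$ has infinite index of determinacy [BD]. The sum of such a measure and a finite, compactly supported positive measure is determinate [Y].

## 2. The model

We have
$$[F,F]=|F_e+\psi F_o|^2+(1-|\psi|^2)|F_o|^2\ \ge\ \big(|F_e|-|F_o|\big)^2.\tag{2.1}$$
The map $F\mapsto(F_e+\psi F_o,\sqrt{1-|\psi|^2}\,F_o)$ is an isometry of $\mathcal H$ onto $L^2(\nu)\oplus L^2(\nu|_{\{s>0,\,|\psi|<1\}})$. Hence $\mathcal H$ is a Hilbert space. Multiplication by $|x|$ is a self-adjoint operator $X\ge0$ with domain $\mathcal H_1$.

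Let $\mathcal D$ consist of the functions $f(|x|)+xg(|x|)$ with $f,g$ bounded, Borel and compactly supported. It is dense in both $\mathcal H$ and $\mathcal H_1$. To see this, multiply $F$ by the indicator of the even set $\{|x|\le k,\ |F_e|\le k,\ |F_o|\le k|x|\}$ and let $k\to\infty$.

A densely defined antilinear operator $B$ is *self-adjoint* if
$$\langle u,Bv\rangle=\langle v,w\rangle\ \text{ for all } v\in D(B)\quad\Longleftrightarrow\quad u\in D(B),\ Bu=w .$$
On $\ell^2$, the operator $B=TC$ is self-adjoint exactly when $T^*=CTC$.

Define
$$(\mathcal BF)(x)=x\overline{F(x)},\qquad D(\mathcal B)=\mathcal H_1 .$$
Since $(\mathcal BF)_e=x\overline{F_o}$ and $(\mathcal BF)_o=x\overline{F_e}$, we have
$$[F,\mathcal BG]=[G,\mathcal BF],\qquad[\mathcal BF,\mathcal BF]=s^2[F,F],\qquad\mathcal B^2=X^2 .$$

The operator $\mathcal B$ is self-adjoint. Indeed, suppose $\langle F,\mathcal BG\rangle=\langle G,H\rangle$ for all $G\in\mathcal H_1$. Let $\chi_R$ be the indicator of $[-R,R]$. Replacing $G$ by $\chi_RG$ gives $\mathcal B\chi_RF=\chi_RH$. Letting $R\to\infty$ gives $F\in\mathcal H_1$ and $\mathcal BF=H$.

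So far we have not used that $\nu$ has infinite support. If $0\ne P\in\mathcal P$, then $|P_e(s)|^2-|P_o(s)|^2$ is a nonzero polynomial in $s$, so $\|P\|>0$ by (2.1). The Gram–Schmidt process therefore gives orthonormal polynomials $q_n$ of degree $n$ with positive leading coefficients, and $q_0=1$.

The matrix $\langle q_m,\mathcal Bq_n\rangle$ is symmetric. Its entries vanish for $m>n+1$ and are positive for $m=n+1$. It is thus a Jacobi matrix, which we call $J[\nu,\psi]$. The isometry $V:\ell^2\to\mathcal H$ with $V\delta_n=q_n$ satisfies
$$VJC=\mathcal BV\quad\text{on }\ell^2_c,\qquad J=J[\nu,\psi].\tag{2.2}$$

The matrix $J[\nu,\psi]$ and the sequence $(m_n)$ determine each other. In one direction, $m_n=\langle1,\mathcal B^n1\rangle=\langle\delta_0,(JC)^n\delta_0\rangle$. In the other, $\langle x^j,x^k\rangle$ equals $m_{j+k}$ for even $j$ and $\overline{m_{j+k}}$ for odd $j$.

## 3. Proof of Theorem 1

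**The spectral data.** Let $T$ be a Jacobi operator. Put $B=TC$ and $\Lambda=|T^*|=C|T|C$. Then $B^2=\Lambda^2$, $D(B)=D(\Lambda)$ and $\|Bu\|=\|\Lambda u\|$. For bounded Borel $f$, the standard identity $Tf(|T|)=f(|T^*|)T$ on $D(T)$ (see [ELY, Lemma 2.5]) gives
$$Bf(\Lambda)u=\bar f(\Lambda)Bu,\qquad u\in D(B).\tag{3.1}$$
The left sides in (1.1) equal $\langle\delta_0,f(\Lambda)\delta_0\rangle$ and $\langle\delta_0,f(\Lambda)B\delta_0\rangle$.

Let $\nu$ be the spectral measure of $\Lambda$ for $\delta_0$. Its moments are finite, because $B$ preserves $\ell^2_c$. By (3.1), the spectral measure for $B\delta_0$ is $s^2\nu$. Hence the measure $\rho(\Delta)=\langle\delta_0,1_\Delta(\Lambda)B\delta_0\rangle$ satisfies $|\rho(\Delta)|\le t\,\nu(\Delta)$ whenever $\Delta\subset[0,t]$. It follows that $d\rho=s\psi\,d\nu$ for a unique phase $\psi$. This proves (1.1).

**Density and injectivity.** On $\mathcal D$ define
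$$U\big(f(|x|)+xg(|x|)\big)=f(\Lambda)\delta_0+g(\Lambda)B\delta_0 .$$
By the previous paragraph, $U$ extends to an isometry $\mathcal H\to\ell^2$ with $U1=\delta_0$. By (3.1), $U\mathcal B=BU$ on $\mathcal D$. Since $\mathcal D$ is a core for $\mathcal B$ and $B$ is closed, $U\mathcal B\subset BU$. Therefore
$$Ux^n=B^n\delta_0\in a_0\cdots a_{n-1}\delta_n+\operatorname{span}\{\delta_0,\dots,\delta_{n-1}\}.\tag{3.2}$$
Thus $U\mathcal P=\ell^2_c$. It follows that $U$ is unitary and $\mathcal P$ is dense in $\mathcal H$. Also $\dim\mathcal H=\infty$, so $\nu$ has infinite support.

By (3.2), $U^{-1}\delta_n=q_n$, that is, $U^{-1}=V$. Since both $B$ and $\mathcal B$ are self-adjoint,
$$T=V^{-1}\mathcal BVC.\tag{3.3}$$
So the spectral data determine $T$, and the matrix of $T$ is $J[\nu,\psi]$.

**Surjectivity.** If $\mathcal P$ is dense in $\mathcal H$, then $V$ is unitary. By (2.2) and the self-adjointness of $\mathcal B$, formula (3.3) defines a realization of $J[\nu,\psi]$, with $\Lambda=V^{-1}XV$. Its spectral data are $(\nu,\psi)$, because
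$$\langle1,f(X)1\rangle=\int f\,d\nu,\qquad\langle1,f(X)x\rangle=\int sf\psi\,d\nu .$$

**Realizations of an improper matrix.** We use the discrete form of an argument known for complex Schrödinger operators [DG]. On $D(J_{\max})$ consider the skew-symmetric bilinear form
$$W(u,v)=\sum_n\big((Ju)_nv_n-u_n(Jv)_n\big)=\lim_{n\to\infty}a_n(u_{n+1}v_n-u_nv_{n+1}).$$
If $J_{\min}\subset T\subset J_{\max}$, then $CT^*C$ is the restriction of $J_{\max}$ to the $W$-orthogonal complement of $D(T)$. In particular, the radical of $W$ is $D(J_{\min})$. The Plücker identity for $2\times2$ determinants passes to the limit:
$$W(u_1,u_2)W(u,v)=W(u_1,u)W(u_2,v)-W(u_1,v)W(u_2,u).$$

If $J$ is improper, choose $u_1,u_2$ with $W(u_1,u_2)=1$. Then $u\mapsto(W(u_1,u),W(u_2,u))$ identifies $D(J_{\max})/D(J_{\min})$ with $\mathbb C^2$, and $W$ with the determinant. The subspaces equal to their own $W$-complement are exactly the lines. So the realizations are parametrized by $\mathbb{CP}^1$.

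For any realization, $\mathbf T=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ is self-adjoint. After interleaving coordinates, it extends the minimal operator of a Hermitian Jacobi matrix $\mathbf J$ with $2\times2$ blocks. For improper $J$, the minimal domain of $\mathbf J$ has codimension $4$ in the maximal one, so the deficiency indices are $(2,2)$. Hence the matrix solution of $\mathbf J\Pi=z\Pi$ with $\Pi_0=I$ is square summable for $z=\pm i$.

The blocks $\Gamma_{mn}(z)$ of $(\mathbf T-z)^{-1}$ satisfy
$$\Gamma_{mn}(z)=\Pi_m(z)\Gamma_{0n}(z)\quad(m\le n),\qquad\Gamma_{nm}(z)=\Gamma_{mn}(\bar z)^*,\qquad\sum_n\|\Gamma_{0n}(z)\|^2<\infty .$$
So $(\mathbf T-i)^{-1}$ is Hilbert–Schmidt, and $|T|$ has discrete spectrum.

**Continuity.** Assume (α). Then $g(\Lambda_k)\to g(\Lambda)$ strongly for bounded continuous $g$, and $B_k^n\delta_0\to B^n\delta_0$ for every $n$. Write $f=(1+s^2)^ng$ with such a $g$. The two integrals in (β) are
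$$\langle(1+B_k^2)^n\delta_0,\ g(\Lambda_k)B_k^j\delta_0\rangle,\qquad j=0,1,$$
so they converge.

Assume (β). The moments converge, hence so do the coefficients of each $q_n$ and the matrix entries. For bounded continuous $f$, the numbers $\langle\delta_m,f(\Lambda_k)\delta_n\rangle$ converge too, since they equal $\int f\,[q_m,q_n]\,d\nu$ computed for the $k$th pair. Thus $(1+\Lambda_k^2)^{-1}$ and its square converge weakly to $(1+\Lambda^2)^{-1}$ and its square. This gives strong convergence, and conjugating by $C$ gives (α).

Finally, suppose the entries converge and the matrix of $T$ is proper. Then $\mathbf T_ku\to\mathbf Tu$ for $u\in\ell^2_c\oplus\ell^2_c$, which is a core for $\mathbf T$. So $\mathbf T_k\to\mathbf T$ in the strong resolvent sense, and (α) follows. ∎

## 4. Proof of Theorem 2

Let $J=J[\nu,\psi]$, and let (p) be the statement that $J$ is proper.

**(p)⇒(a).** Put $T=J_{\min}$ and $B=TC$. Taking closures in (2.2) gives $VB\subset\mathcal BV$. Since $1+B^2=1+TT^*$ is onto,
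$$(1+X^2)^{-1}V=V(1+B^2)^{-1}.$$
So $\operatorname{ran}V=\overline{\mathcal P}$ is invariant under $(1+X^2)^{-1}$, and hence under all bounded Borel functions of $X$. It contains $1$ and $x$, so it contains $\mathcal D$ and equals $\mathcal H$. By Theorem 1, the pair is the spectral data of a realization of $J$.

**(a)⇒(b)⇒(p).** Under either (a) or (b), $\mathcal P$ is dense in $\mathcal H$, so the pair comes from the operator $T$ in (3.3). Condition (b) says that $\ell^2_c$ is a core for $T$, that is, $T=J_{\min}$. This holds under (a). Conversely, it implies $J_{\max}=CT^*C=T=J_{\min}$.

**(a)⇒(c).** This is part of the theorem of [ELY] quoted in the introduction.

**(c)⇒(d).** The sequence $(m_n)$ determines the moments of $\mu$, and $\mu$ determines the pair.

**(d)⇒(p).** If $J$ is improper, two different realizations have different spectral data by Theorem 1. Both have the moments $(m_n)$, since these are determined by $J$.

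**(b)⇒(e).** Suppose $\lambda(\nu,\psi)>0$. Then there are nonzero $k_\pm\in\mathcal H$ with $P(\pm i)=\langle k_\pm,P\rangle$ for all $P\in\mathcal P$. We have
$$\langle k_\pm,\mathcal BP\rangle=\pm i\,\overline{P(\mp i)}=\langle P,\pm ik_\mp\rangle .$$
By (b) and self-adjointness, $\mathcal Bk_\pm=\pm ik_\mp$. Hence $X^2k_+=\mathcal B^2k_+=-k_+$, which is impossible.

**(e)⇒(p).** Suppose $J$ is improper. Choose $0\ne w\in D(J_{\max})$ orthogonal to $\ell^2_c$ in the graph inner product. Then $CJCJw=-w$. So $u=Cw$ and $u'=JCu$ both lie in $\ell^2$ and solve $(JC)^2v=-v$. They are linearly independent, since $u'=cu$ would give $(JC)^2u=|c|^2u$.

The banded matrix $(JC)^2$ is Hermitian. Hence the bounded functionals $\langle Vu,\cdot\rangle$ and $\langle Vu',\cdot\rangle$ vanish on $(1+x^2)\mathcal P$, which has codimension two in $\mathcal P$. They are independent on $\mathcal P$, so the evaluations at $\pm i$ are linear combinations of them. These evaluations are therefore bounded, and $\lambda(\nu,\psi)>0$. ∎

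## 5. A polynomial inequality and the proof of Theorem 3

By (2.1), $(|P_e|-|P_o|)^2$ is a lower bound for $[P,P]$ that is valid for every phase. The next lemma bounds it below by the square of a single polynomial, with no loss in normalization.

**Lemma 5.** Let $P\in\mathcal P$ have degree $n$ and leading coefficient $c\neq0$. There is a real polynomial $Q$ of degree $n$, with leading coefficient $\pm|c|$, such that
$$|Q(i)|^2=\tfrac12\big(|P(i)|^2+|P(-i)|^2\big),\qquad |Q(s)|\le\big||P_e(s)|-|P_o(s)|\big|\quad(s\ge0).$$

*Proof.* Write $p^\#(z)=\overline{p(\bar z)}$, and put
$$M(z)=\begin{pmatrix}P_e(z)&P_o(z)\\P_o^\#(z)&P_e^\#(z)\end{pmatrix},\qquad N=\det M .$$
Then $N$ is a real even polynomial with leading term $(-1)^n|c|^2z^{2n}$.

On the imaginary axis, $M$ has the form $\left(\begin{smallmatrix}u&v\\-\bar v&\bar u\end{smallmatrix}\right)$, which is a multiple of a unitary matrix. Thus
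$$\|M(iy)\|^2=|P_e(iy)|^2+|P_o(iy)|^2=N(iy),\qquad y\in\mathbb R.\tag{5.1}$$
In particular, the zeros of $N$ on this axis have even multiplicity.

Let $R$ be the polynomial with leading coefficient $|c|$ whose zeros are those of $N$ in $\operatorname{Re}z<0$, together with those on the axis taken with half their multiplicity. The zeros of $N$ are symmetric under $z\mapsto-z$ and $z\mapsto\bar z$. Hence $R$ is real, has degree $n$, and satisfies $N(z)=R(z)R(-z)$. By (5.1), $|R(iy)|=\|M(iy)\|$.

The rational function $M/R$ has norm one on the imaginary axis away from the zeros of $R$, so it has no poles on the axis. It has none in $\operatorname{Re}z>0$, and it is bounded at infinity. By the maximum principle,
$$\|M(s)\|\le|R(s)|,\qquad s>0 .$$

For real $s$, the matrix $M(s)$ has the form $\left(\begin{smallmatrix}u&v\\\bar v&\bar u\end{smallmatrix}\right)$. Its singular values are $|u|+|v|$ and $\big||u|-|v|\big|$. Therefore, for $s>0$,
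$$|R(s)||R(-s)|=|\det M(s)|=\|M(s)\|\,\big||P_e(s)|-|P_o(s)|\big|\le|R(s)|\,\big||P_e(s)|-|P_o(s)|\big| .$$
Since $R(s)\ne0$, the polynomial $Q(z)=R(-z)$ satisfies the required inequality for $s>0$, and at $s=0$ by continuity. The value of $|Q(i)|$ follows from (5.1). ∎

By (2.1), the polynomial $Q$ satisfies
$$\int|Q|^2d\nu\le\|P\|^2_{\mathcal H(\nu,\psi)}\qquad\text{for every pair }(\nu,\psi).\tag{5.2}$$

*Proof of Theorem 3.* Let $\tilde\nu$ be the normalization of $(1+s^2)^{-1}\nu$. By Theorems 1 and 2, $\Psi_{\rm op}(\nu)=\Psi_{\rm pr}(\tilde\nu)$. In view of (R), it suffices to prove parts 1 and 2 for $\Psi_{\rm pr}$.

**Part 1.** If $\psi\in\Psi_{\rm pr}(\nu)$, then $\lambda(\nu,\psi)=0$. Lemma 5 and (5.2) give polynomials $Q$ with $|Q(i)|=1$ and $\int|Q|^2d\nu$ arbitrarily small. By (R), $\nu$ is determinate.

Conversely, for $\psi=1_{(0,\infty)}$ we have $\mathcal H_1=L^2((1+s^2)\nu)$. If $\nu$ is determinate, this phase satisfies Theorem 2(b) by (R).

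**Part 2.** For $\psi=0$ we have $\mathcal H_1=L^2((1+x^2)\nu_e)$. So $0\in\Psi_{\rm pr}(\nu)$ if and only if $\nu_e$ is determinate. The definition of $[F,F]$ gives
$$(1-\|\psi\|_\infty)\,\lambda(\nu,0)\le\lambda(\nu,\psi)\le2\lambda(\nu,0).$$
Now apply Theorem 2(e).

**Part 3.** For each $P$, the map $\psi\mapsto\|P\|^2$ is continuous on $\Psi$ by dominated convergence. So $\lambda(\nu,\cdot)$ is upper semicontinuous, and its zero set is a $G_\delta$.

Given $\psi$, let $\psi_R$ equal $\psi$ on $[0,R]$ and $1$ on $(R,\infty)$. Then $\psi_R\to\psi$ in $L^1(\nu)$. The measure $\sigma=\nu+2\nu_e|_{[-R,R]}$ is determinate by (Y), and
$$\|F\|^2_{\mathcal H_1(\nu,\psi_R)}\le\int|F|^2(1+x^2)\,d\sigma .$$
By (R), every element of $\mathcal D$ is a limit of polynomials in $\mathcal H_1(\nu,\psi_R)$. Hence $\psi_R\in\Psi_{\rm pr}(\nu)$.

**Part 4.** By (3.2), $a_0\cdots a_{n-1}$ is the least norm in $\mathcal H$ of a monic polynomial of degree $n$. The classical products have the same description in $L^2(\nu)$ and $L^2(\nu_e)$. The lower bound therefore follows from (5.2).

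For the upper bound, the monic orthogonal polynomial of $\nu_e$ is even or odd. So its norms in $\mathcal H$ and in $L^2(\nu_e)$ agree. ∎

## 6. Proof of Theorem 4

If $\gamma\ge1$, then $\nu_e$ has an exponential moment and is determinate, so Theorem 3(2) applies.

If $\gamma<\frac12$, the integral
$$\int_0^\infty s^ne^{-(1-i\tan\pi\gamma)s^\gamma}ds=\gamma^{-1}\,\Gamma\!\left(\tfrac{n+1}\gamma\right)(1-i\tan\pi\gamma)^{-(n+1)/\gamma}$$
is real for all $n\ge0$. This is the classical fact that $\sin(s^\gamma\tan\pi\gamma)$ is orthogonal to $\mathcal P$ in $L^2(\nu)$. By Theorem 3(1), no phase occurs.

From now on $\frac12\le\gamma<1$ and $\tau=\tan(\pi\gamma/2)$. The map $F\mapsto\overline F$ exchanges the spaces for $\psi$ and $\overline\psi$, so we may assume $\kappa\ge0$.

Since $|\psi|=1$, the map $AF=F_e+\psi F_o$ identifies $\mathcal H$ with $L^2(\nu)$, and $\mathcal H_1$ with $L^2((1+s^2)\nu)$. Density of $\mathcal P$ thus becomes a question about solutions $h$ of
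$$\int_0^\infty s^{2n}h\,ds=\int_0^\infty s^{2n+1}\psi h\,ds=0,\qquad n\ge0.\tag{6.1}$$

Powers are principal branches in $\Omega=\mathbb C\setminus(-\infty,0]$, and $\psi(z)=e^{i\kappa z^\beta}$. For fixed $0<\alpha<1$,
$$|\operatorname{Im}z^\alpha|\asymp|z|^\alpha|\arg z|\quad\text{in }\Omega.\tag{6.2}$$
In the closed upper half-plane put $\omega(z)=(1-i\tau)z^\gamma$. This function is uniformly continuous. For $z=re^{i\theta}$,
$$\operatorname{Re}\omega(z)=\operatorname{Re}z^\gamma+\tau\operatorname{Im}z^\gamma=r^\gamma\,\frac{\cos(\gamma(\theta-\pi/2))}{\cos(\pi\gamma/2)}\ge r^\gamma,\tag{6.3}$$
with equality on the real line.

### Case 1: $L<\tau$

We show that $\mathcal P$ is dense in $\mathcal H_1$. Fix $c<\frac12$ with $L<2c\tau$. Let $g\in L^2((1+s^2)\nu)$ be orthogonal to $A\mathcal P$. Then $h=(1+s^2)e^{-s^\gamma}\bar g$ satisfies (6.1), and $\int(1+s^2)e^{cs^\gamma}|h|\,ds<\infty$.

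For nonreal $z$ put
$$F(z)=\int_0^\infty\frac{z\,h(s)}{s^2-z^2}\,ds,\qquad G(z)=\int_0^\infty\frac{s\,\psi(s)h(s)}{s^2-z^2}\,ds .$$
Both $z/(s^2-z^2)$ and $s/(s^2-z^2)$ are bounded by $|\operatorname{Im}z|^{-1}$. By (6.1), inserting a factor $(s/z)^{2n}$ changes neither integral.

For $r=|z|\ge1$, put $p=c\gamma r^\gamma$ and choose $n$ with $p\le2n<p+2$. The inequality $\log t\le t-1$ gives
$$(s/r)^{2n}\le(1+s^2)(s/r)^p\le(1+s^2)e^{cs^\gamma-cr^\gamma}.$$
For $r<1$ take $n=0$. We obtain $|F|+|G|\lesssim|\operatorname{Im}z|^{-1}e^{-c|z|^\gamma}$.

In the strip $0<\operatorname{Im}z\le1$ we have $\operatorname{Re}\omega=|z|^\gamma+O(1)$. So $Fe^{c\omega}$ and $Ge^{c\omega}$ are bounded on the line $\operatorname{Im}z=1$. Above this line they have order at most $\gamma<1$, so they are bounded there by the Phragmén–Lindelöf principle. The same argument applies in the lower half-plane. Hence, for all nonreal $z$,
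$$|F(z)|+|G(z)|\lesssim\big(1+|\operatorname{Im}z|^{-1}\big)\exp\big(-c\operatorname{Re}z^\gamma-c\tau|\operatorname{Im}z^\gamma|\big).\tag{6.4}$$

The function
$$G(z)-\psi(z)F(z)=\int_0^\infty\frac{s\psi(s)-z\psi(z)}{s^2-z^2}\,h(s)\,ds$$
is analytic in all of $\Omega$. Put $\Phi=(G-\psi F)\exp(cz^\gamma-\frac{i\kappa}2z^\beta)$. Since $L<2c\tau$, either $\kappa=0$, or $\beta<\gamma$, or $\beta=\gamma$ and $\kappa<2c\tau$. In each case (6.2) and (6.4) give an $\varepsilon>0$ with
$$|\Phi(z)|\lesssim\big(1+|\operatorname{Im}z|^{-1}\big)e^{-\varepsilon|\operatorname{Im}z^\gamma|}.$$

Apply the sub-mean value inequality to $\log|\Phi|$ on unit discs in $\Omega$. The averages of $\log(1+|\operatorname{Im}z|^{-1})$ are uniformly bounded, and $z^\gamma$ varies by $O(1)$ on each disc. So $|\Phi(z)|\lesssim e^{-\varepsilon|\operatorname{Im}z^\gamma|}$ at all points at distance greater than $1$ from $(-\infty,0]$.

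On the rest of $\Omega$, the function $\operatorname{Re}z^\gamma$ is bounded above, because $\cos\pi\gamma\le0$. Since $\gamma\ge\frac12$, the map $t\mapsto t^{1/\gamma}$ sends the right half-plane into $\Omega$. For large $t_0$, the function $\Phi(t^{1/\gamma})$ is therefore analytic and $O(e^{-\varepsilon|\operatorname{Im}t|})$ in $\operatorname{Re}t\ge t_0$. It is bounded and its logarithmic integral on the boundary diverges, so it vanishes.

Thus $G=\psi F$. As $G$ is even and $F$ is odd,
$$(\psi(z)+\psi(-z))F(z)=0 .$$
The first factor tends to $2$ as $z\to0$, so $F\equiv0$. But $F$ is the Cauchy transform of $\frac12h(|x|)$, so $h=0$. By Theorem 2, the pair comes from a proper matrix.

### Case 2: $L\ge\tau$ and $\beta<1$

We construct a nonzero element of $L^2(\nu)$ orthogonal to $A\mathcal P$. Here $\kappa>0$ and $\beta\ge\gamma$. Put
$$\Phi(z)=(1+\sqrt z)^{-2}\exp\big(\tfrac12(i\kappa z^\beta-z^\gamma)\big),\qquad z\in\Omega .$$
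For large $|z|$ we have $\kappa|\operatorname{Im}z^\beta|\ge\tau|\operatorname{Im}z^\gamma|$. This is immediate if $\beta=\gamma$, and follows from (6.2) if $\beta>\gamma$. By (6.3),
$$\frac{|\Phi(z)|}{\max(1,|\psi(z)|)}=\frac{\exp(-\frac12\operatorname{Re}z^\gamma-\frac\kappa2|\operatorname{Im}z^\beta|)}{|1+\sqrt z|^2}\lesssim\frac{e^{-|z|^\gamma/2}}{1+|z|}.\tag{6.5}$$

For $z=re^{i\theta}$ with $0<\theta<\pi$, we have $|\psi(z)|\le1\le|\psi(-z)|$ and
$$|\psi(z)/\psi(-z)|=e^{-\kappa r^\beta(\sin\beta\theta+\sin\beta(\pi-\theta))}\le e^{-\kappa r^\beta\sin\pi\beta}.$$
The quotient $\psi(z)/\psi(-z)$ tends to $1$ as $z\to0$. Hence $|\psi(z)+\psi(-z)|\gtrsim|\psi(-z)|$ in the upper half-plane.

For nonreal $z$ we may therefore define
$$F(z)=\frac{\Phi(-z)-\Phi(z)}{\psi(z)+\psi(-z)},\qquad G(z)=\frac{\psi(-z)\Phi(z)+\psi(z)\Phi(-z)}{\psi(z)+\psi(-z)} .$$
Then $F$ is odd, $G$ is even, and $G-\psi F=\Phi$. Both are analytic in each half-plane and have continuous boundary values $F_\pm,G_\pm$. By (6.5),
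$$|F(z)|+|G(z)|\lesssim(1+|z|)^{-1}e^{-|z|^\gamma/2}.\tag{6.6}$$
By Cauchy's theorem, all moments of $F_+$ and $G_+$ on $\mathbb R$ vanish.

For $s>0$ set
$$h(s)=F_+(s)-F_-(s)=F_+(s)+F_+(-s).$$
Since $\Phi$ and $\psi$ have no jump across $(0,\infty)$,
$$\psi(s)h(s)=G_+(s)-G_-(s)=G_+(s)-G_+(-s).$$
Hence $h$ satisfies (6.1). By (6.6), $\bar he^{s^\gamma}\in L^2(\nu)$, and this function is orthogonal to $A\mathcal P$.

If $h$ were zero, then by parity $F$ and $G$ would have no jumps on $\mathbb R\setminus\{0\}$. By (6.6) they would be entire and tend to zero at infinity. They would then vanish, contradicting $\Phi\ne0$. So $\mathcal P$ is not dense in $\mathcal H$.

### Case 3: $\kappa>0$ and $\beta\ge1$

Put $w(x)=e^{-|x|^\gamma}$ and $\|P\|_w^2=\int_{\mathbb R}|P|^2w$. By (6.3), $Pe^{-\omega/2}$ and $P^\#e^{-\omega/2}$ belong to the Hardy space $H^2$ of the upper half-plane. Hence
$$\int_{\mathbb R}|P(x+iy)|^2e^{-\operatorname{Re}\omega(x+i|y|)}dx\le\|P\|_w^2,\qquad y\in\mathbb R.\tag{6.7}$$

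We draw two consequences. First, by the sub-mean value inequality, $\|P\|_w$ controls $P$ uniformly on compact subsets of $\mathbb C$. So the closure $E$ of $\mathcal P$ in $L^2(\mathbb R,w)$ consists of entire functions. By Montel's theorem, each restriction map $E\to L^2(-R,R)$ is compact.

Second,
$$\int_{|x|>R}|P'|^2w\le o(1)\,\|P\|_w^2\quad\text{as }R\to\infty,\text{ uniformly in }P.\tag{6.8}$$
To see this, fix $r>0$. By Cauchy's formula, $|P'(x)|^2$ is at most $r^{-2}$ times the mean of $|P(x+\zeta)|^2$ over $|\zeta|=r$. Since $\omega'\to0$ at infinity, for large $|x|$ and all such $\zeta$ we have
$$w(x)\le2\exp\big(-\operatorname{Re}\omega(x+\operatorname{Re}\zeta+i|\operatorname{Im}\zeta|)\big).$$
By (6.7), the left side of (6.8) is at most $2r^{-2}\|P\|_w^2$ for large $R$. As $r$ is arbitrary, (6.8) follows.

Choose a smooth $\eta$ with $0\le\eta\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\eta_R(s)=\eta(s/R)$. Integration by parts gives
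$$\int_0^\infty\eta_R\,\psi\,\overline{P_e}P_o\,w\,ds=-\frac1{i\kappa\beta}\int_0^\infty\psi\,\big(s^{1-\beta}\eta_R\,w\,\overline{P_e}P_o\big)'ds .$$
On $s\ge R\ge1$ we have $s^{1-\beta}\le1$, while $(s^{1-\beta})'$, $\eta_R'$ and $w'/w$ tend to zero uniformly as $R\to\infty$. By Cauchy–Schwarz and (6.8), applied to $P_e$ and $P_o$, the right side is $o(1)\|P\|_w^2$.

For a sufficiently large fixed $R$, it follows that
$$\int_0^\infty|AP|^2w\ \ge\ \int_0^\infty\eta_R|P_e+\psi P_o|^2w\ \ge\ \tfrac14\|P\|_w^2-\tfrac12\int_{-2R}^{2R}|P|^2w .$$
This inequality extends to $E$ by continuity. So the bounded operator $A:E\to L^2(\nu)$ is bounded below up to a compact term, and therefore has closed range. The range contains $A\mathcal P$ and consists of continuous functions, so it is not all of $L^2(\nu)$. Thus $\mathcal P$ is not dense in $\mathcal H$.

Cases 2 and 3 cover all parameters with $L\ge\tau$. By Theorem 1, no Jacobi operator has these spectral data. ∎
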